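\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\OG}{{\rm OG}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm trace}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\wGr}{\widetilde{\rm Gr}}
\newcommand{\wFl}{\widetilde{\rm Fl}}
\newcommand{\wS}{\widetilde{\Sigma}}

\title{\bf Schubert Varieties in Projection Coordinates}
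\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Distance optimization in a Grassmannian takes place among symmetric matrices, where a subspace is recorded by its orthogonal projection. We determine the homogeneous prime ideal of every Schubert variety of every Grassmannian in this embedding. It is generated by the equations of a projection, together with minors of the projection and of its complement. The coordinate ring is normal and Cohen--Macaulay, with rational singularities. We find its Hilbert function and a positive formula for its degree. The case of lines settles two conjectures of Friedman, Rosana and Sturmfels.
\end{abstract}

\section{Introduction}
\label{sec1}

Fix $1\le k\le n-1$ and equip $\CC^n$ with the standard symmetric bilinear form. A point $V$ of the Grassmannian $\Gr(k,n)$ is the column span of an $n\times k$ matrix $A$. If the form is nondegenerate on $V$, as it is for real $V$, then the orthogonal projection onto $V$ is
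$$ P_V\,=\,A(A^TA)^{-1}A^T. $$
The entries of $P_V$ are the {\em projection coordinates} of $V$; see \cite{DFRS}. They turn the chordal distance between subspaces into the Euclidean distance between symmetric matrices.

Schubert varieties are basic models for nearest point problems in the Grassmannian \cite{FHR,FRS,LR}. Let $F_a=\{x\in\CC^n: x_1=\cdots=x_a=0\}$. For $I=\{i_1<\cdots<i_k\}\subset[n]$, we set
$$ p_a\,=\,|I\cap[a]|\qquad{\rm and}\qquad q_a\,=\,n-a-k+p_a\qquad {\rm for}\ \ a=0,1,\ldots,n. $$
The {\em Schubert variety} with pivot set $I$ is
$$ \cS_I\,=\,\bigl\{V\in\Gr(k,n)\,:\,\dim(V\cap F_a)\ge k-p_a\ \hbox{ for all } a\bigr\}. $$
Its dimension is the size of the partition $\lambda$ with parts $\lambda_j=n-k+j-i_j$. Following \cite{FRS}, we write $\cS_I^2$ for its image in projection coordinates. This is the closure in $\PP(\Sym^2\CC^n\oplus\CC)$ of the points $[P:t]=[P_V:1]$, for nondegenerate $V\in\cS_I$. The variable $t$ equals $\tr(P)/k$ and could be eliminated. We write $R_I$ for the homogeneous coordinate ring of $\cS_I^2$.

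In Pl\"ucker coordinates, the ideal, the degree and the Cohen--Macaulay property of $\cS_I$ are classical \cite{BK}. Our aim is to establish their counterparts for $\cS_I^2$. The two projective varieties are birational but in general not isomorphic, because passing to projection coordinates involves both blow-ups and contractions. We show that the prime ideal of $\cS_I^2$ is generated by
\begin{align}
&\hbox{the entries of $P^2-tP$ and the linear form $\tr(P)-kt$,}\label{eq:g1}\\
&\hbox{the minors of size $p_a+1$ in the first $a$ rows of $P$,}\label{eq:g2}\\
&\hbox{the minors of size $q_a+1$ in the last $n-a$ rows of $t\,{\rm Id}_n-P$,}\label{eq:g3}
\end{align}
where $0\le a\le n$. Setting $t=1$, we see that a polynomial of degree $d$ which vanishes on the real Schubert variety is a combination of these generators with no term of degree above $d$. This identifies all equations available to a sums of squares relaxation of any given degree.

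Earlier results of this kind concern mainly the Grassmannian itself. Devriendt, Friedman, Reinke and Sturmfels \cite{DFRS} studied its ideal and its degeneration to matrices of square zero. Lim and Ye \cite{LY} found its degree by decomposing the coordinate ring under the orthogonal group. In work on Pappas's conjecture, Luo \cite{Luo} determined the ideal of symmetric matrices of square zero and rank at most $k$, for $n>2k$, in characteristic zero and in large characteristic. These proofs use the action of ${\rm O}(n)$, which does not preserve a proper Schubert variety. For $k=2$, Friedman, Rosana and Sturmfels conjectured the ideal and the degree of $\cS_I^2$ in \cite[Conjectures 6.1 and 6.4]{FRS}, and they verified the former for $n\le 8$.

\begin{example}[A sixfold of planes in $\PP^5$]\label{ex:running}
Let $k=3$, $n=6$ and $I=\{1,3,5\}$, so that $\lambda=(3,2,1)$. For lines, the minors \eqref{eq:g3} are redundant unless they are linear forms. Here they are needed. Take $u=e_3+\sqrt{-1}\,e_5$ and $v=e_4+\sqrt{-1}\,e_6$, and set $P=uu^T+vv^T$ and $t=0$. This point satisfies \eqref{eq:g1} and \eqref{eq:g2}. It is not in $\cS_{135}^2$, because the last two rows of $P$ have rank $2$, while $q_4=1$. We shall see that $\cS_{135}^2$ has degree $148$.
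\end{example}

The article is arranged as follows. Section~\ref{sec2} presents our main result, Theorem~\ref{thm:ideal}, on the generators \eqref{eq:g1}--\eqref{eq:g3}. It is reduced there to Theorem~\ref{thm:radical}, which says that rank conditions on matrices of square zero define radical ideals. Section~\ref{sec3} supplies the main tool, a vanishing theorem for Schubert conditions on isotropic subspaces. In Section~\ref{sec4} we prove Theorem~\ref{thm:radical} and obtain the Hilbert function of $R_I$. Section~\ref{sec5} shows that $R_I$ has rational singularities (Theorem~\ref{thm:CM}) and computes its degree (Theorem~\ref{thm:degree}). In Section~\ref{sec6} we deduce the two conjectures from \cite{FRS}. The first of these requires adding some linear forms to its list of generators.

\section{Equations for Schubert Varieties}
\label{sec2}

We work over $\CC$. The ring $\CC[P]$ is generated by the entries of a symmetric $n\times n$ matrix.

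\begin{theorem}\label{thm:ideal}
For all $k$, $n$ and $I$, the homogeneous prime ideal of $\cS_I^2$ in $\CC[P,t]$ is generated by \eqref{eq:g1}, \eqref{eq:g2} and \eqref{eq:g3}. The ring $R_I$ is normal, and $R_I/\langle t\rangle$ is reduced.
\end{theorem}

The difficulty is concentrated in the hyperplane $t=0$. A {\em rank condition} is an upper bound on the rank of the first $a$ rows of $P$, or on the rank of the last $n-a$ rows of $P$, for some $a$. Each rank condition is expressed by the vanishing of minors.

\begin{theorem}\label{thm:radical}
The entries of $P^2$, the trace of $P$, and the minors for any collection of rank conditions generate a radical ideal in $\CC[P]$.
\end{theorem}

This will be proved in Section~\ref{sec4}. If a symmetric matrix has column space $U$, then
\begin{equation}\label{eq:ranks}
\begin{aligned}
\hbox{its first $a$ rows have rank}&\ \ \dim U-\dim(U\cap F_a),\\
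\hbox{its last $n-a$ rows have rank}&\ \ n-a-\dim(U^\perp\cap F_a).
\end{aligned}
\end{equation}
Applying this to $P_V$ and to ${\rm Id}_n-P_V=P_{V^\perp}$ shows that \eqref{eq:g1}--\eqref{eq:g3} vanish on $\cS_I^2$. It also shows that both kinds of rank conditions are Schubert conditions for the same flag $F_\bullet$, one on $U$ and the other on $U^\perp$.

Let $B\subset{\rm GL}(n)$ be the stabilizer of $F_\bullet$. All our Schubert varieties are $B$-orbit closures. They are automatically in general position with respect to the bilinear form, by the following version of Kleiman transversality. We abbreviate log canonical by {\em lc}. All our pairs consist of a smooth variety and an effective $\QQ$-divisor. An {\em lc center} of an lc pair is the image of a divisor of discrepancy $-1$ on some birational model.

\begin{lemma}\label{lem:general}
Let $Y$ be a partial flag variety of ${\rm GL}(n)$. Let $\phi:Z\to Y$ be ${\rm O}(n)$-equivariant and let $\chi:X\to Y$ be $B$-equivariant, where $Z$ and $X$ are reduced and equidimensional. Then $Z\times_YX$ is reduced, and it is empty or of pure dimension $\dim Z+\dim X-\dim Y$.

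Suppose further that $(Z,\Gamma)$ and $(X,\Delta)$ are lc pairs with invariant divisors. Then $Z\times_YX$ is smooth, and it forms an lc pair with the pullback of $\Gamma+\Delta$. The preimage of an lc center of $(X,\Delta)$ is a union of lc centers.
\end{lemma}

\begin{proof}
The scheme $M=\{(g,z,x):g\phi(z)=\chi(x)\}$ is smooth over $Z\times X$, since $Y$ is homogeneous. The map $B\times{\rm O}(n)\to{\rm GL}(n)$, $(b,h)\mapsto bh^{-1}$, is smooth, because every matrix is the sum of a lower triangular and a skew-symmetric matrix. The base change of $M$ along this map is isomorphic to $B\times{\rm O}(n)\times(Z\times_YX)$. Hence
$$ B\times{\rm O}(n)\times(Z\times_YX)\,\to\,Z\times X,\qquad(b,h,z,x)\mapsto(hz,bx) $$
is smooth of relative dimension $\dim B+\dim{\rm O}(n)-\dim Y$. This gives the dimension. The other assertions hold for $Z\times X$, as one sees from a product of log resolutions, and they are local in the smooth topology.
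\end{proof}

\begin{lemma}\label{lem:infinity}
For a symmetric matrix $P$ with column space $U$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] the point $(P,0)$ is a zero of \eqref{eq:g1}--\eqref{eq:g3};
\item[{\rm (ii)}] there exists $V\in\cS_I$ with $U\subseteq V\subseteq U^\perp$;
\item[{\rm (iii)}] the point $(P,0)$ lies in the affine cone over $\cS_I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We already know that (iii) implies (i). Assume (i). Then $U\subseteq U^\perp$, since $P^2=0$. The {\em pivots} of a subspace are the positions of the first nonzero coordinates of its vectors. Let $J\subseteq J'$ be the pivot sets of $U$ and $U^\perp$. By \eqref{eq:ranks}, we have $|J\cap[a]|\le p_a$ and $|J'\setminus[a]|\ge k-p_a$ for all $a$. In particular, $|J|\le k\le|J'|$. Enlarge $J$ to a $k$-set $J''$ by adding the largest elements of $J'\setminus J$. Some $V$ between $U$ and $U^\perp$ has pivot set $J''$. For each $a$, either all added elements exceed $a$, or $J''$ contains $J'\setminus[a]$. In both cases $|J''\cap[a]|\le p_a$. Thus $V\in\cS_I$, and (ii) holds.

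Assume (ii). Let $Z\subset\Gr(k,n)\times\Sym^2\CC^n\times\CC$ be the closure of all triples $(V',tP_{V'},t)$. We claim that $(V,P,0)\in Z$. Let $c=\dim(V\cap V^\perp)$, and choose a basis matrix $A$ of $V$ with $A^TA={\rm diag}({\rm Id}_{k-c},0)$. The map $A\mapsto A^TA$ is a submersion on matrices of rank $k$. So, for each invertible symmetric $c\times c$ matrix $C$, there is an arc $A(t)$ through $A$ with Gram matrix ${\rm diag}({\rm Id}_{k-c},tC^{-1})$. Along this arc, $tP_{V(t)}$ tends to $A\,{\rm diag}(0,C)A^T$. These limits are dense in $\Sym^2(V\cap V^\perp)$, which contains $P$. This proves the claim.

The triples with degenerate $V'$ form an invariant hypersurface in $Z$. We apply Lemma~\ref{lem:general} to $Z$ and to this hypersurface. Comparing dimensions, we find that triples with nondegenerate $V'$ are dense in the preimage of $\cS_I$ in $Z$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}, assuming Theorem~\ref{thm:radical}]
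Let $\mathfrak p$ be the prime ideal of $\cS_I^2$, and let $\mathfrak j\subseteq\mathfrak p$ be generated by \eqref{eq:g1}--\eqref{eq:g3}. The ideal $\mathfrak j+\langle t\rangle$ is radical by Theorem~\ref{thm:radical}, so it contains $\mathfrak p$ by Lemma~\ref{lem:infinity}. As $\mathfrak p$ is prime and $t\notin\mathfrak p$, we get $\mathfrak p=\mathfrak j+t\mathfrak p$. Induction on the degree gives $\mathfrak p=\mathfrak j$. In particular, $R_I/\langle t\rangle$ is reduced.

The affine chart $t=1$ of $\cS_I^2$ is isomorphic to an open subset of the normal variety $\cS_I$. Hence $R_I[t^{-1}]$ is normal. Suppose that $f/t^m$ is integral over $R_I$, with $f\in R_I$ and $m>0$. Its integral equation shows that $t$ divides a power of $f$, and so $t$ divides $f$. By induction on $m$, we conclude that $f/t^m\in R_I$.
\end{proof}

The same proof yields a set-theoretic test for discarding generators.

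\begin{corollary}\label{cor:drop}
Any of the families of minors in \eqref{eq:g2} and \eqref{eq:g3} can be omitted from the generating set, provided the zero set in the hyperplane $t=0$ does not change.
\end{corollary}

\section{Isotropic Flags and Complete Quadrics}
\label{sec3}

Let $\Fl=\Fl(n)$ be the variety of complete flags $V_1\subset\cdots\subset V_{n-1}$ in $\CC^n$. The classes $\omega_i=c_1(V_i^*)$ are nef, their sum $\rho$ is ample, and $K_\Fl\sim-2\rho$. The symbol $\sim$ denotes $\QQ$-linear equivalence, and we often omit pullbacks from the notation. For $1\le r\le n/2$, set
$$ W_r\,=\,\{V_\bullet\in\Fl:V_r\subseteq V_r^\perp\}\qquad{\rm and}\qquad Z_r\,=\,\{V_\bullet\in\Fl:V_{n-r}=V_r^\perp\}. $$
Both are bundles over the variety $\OG(r,n)$ of isotropic $r$-planes, and their fibers are products of flag varieties. If $n=2r$ then we keep both components of $\OG(r,n)$.

\begin{theorem}\label{thm:vanishing}
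Let $L$ be the line bundle of class $m_1\omega_1+\cdots+m_r\omega_r$, where all $m_i\ge0$ and $m_r\ge2$. Let $X\subseteq\Fl$ be a union of Schubert varieties, possibly empty. For all $i>0$ we have
$$ {\rm (a)}\ \ H^i(Z_r,\,\cI_{X\cap Z_r}\otimes L)=0,\qquad\qquad{\rm (b)}\ \ H^i(\Fl,\,\cI_{X\cup W_r}\otimes L)=0. $$
\end{theorem}

\begin{example}[$n=3$]
The hypothesis $m_r\ge2$ is sharp. The curve $Z_1$ is a conic, and the two Schubert divisors cut it in four points. For $L=\omega_1$, the sheaf in (a) is then $\cO_{\PP^1}(-2)$.
\end{example}

We use the vanishing theorem of Ambro \cite{Amb} and Fujino \cite[Theorem 2.2]{Fuj}. The idea of combining vanishing theorems with general translates of Schubert varieties appears in \cite{Bri}.

\begin{theorem}[Ambro, Fujino]\label{thm:AF}
Let $(Z,\Delta)$ be a projective lc pair and let $L$ be a line bundle such that $L-K_Z-\Delta$ is ample. If $Y$ is a union of lc centers, reduced and possibly empty, then $H^i(Z,\cI_Y\otimes L)=0$ for all $i>0$.
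\end{theorem}

We also need the Bott--Samelson resolution $\Sigma\to X$ of a Schubert variety $X\subseteq\Fl$. It is $B$-equivariant, and the complement of the open orbit is a simple normal crossings divisor $\partial\Sigma$. By \cite[Proposition 2.2.2]{BK}, it satisfies
\begin{equation}\label{eq:BS}
K_\Sigma+\partial\Sigma\,\sim\,-\rho.
\end{equation}
Let $\partial\sim\rho$ be the sum of the $n-1$ Schubert divisors in $\Fl$. For $X=\Fl$, the divisor $\partial\Sigma$ pushes forward to $\partial$, so \eqref{eq:BS} shows that $K_\Sigma+\partial\Sigma$ is the pullback of $K_\Fl+\partial$. Hence $(\Fl,\partial)$ is lc. Every proper Schubert variety is the image of a stratum of $\partial\Sigma$, so it is an lc center. Finally, the scheme-theoretic intersection of two unions of Schubert varieties is reduced \cite[Chapter 2]{BK}.

Our task is to add to $\partial$ suitable ${\rm O}(n)$-invariant divisors. These come from Gram determinants.

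\begin{lemma}\label{lem:squares}
Let $(T,\Delta)$ be an lc pair, and write $z_J$ for the Pl\"ucker coordinates on $\Fl(m)$. For $1\le j<m$, let $h_j=\sum_{|J|=j}c_Jz_J^2$, where the $c_J$ are regular functions on $T$ and $c_{[j]}=1$. Then the pair $\bigl(T\times\Fl(m),\,\Delta+\frac12\sum_j{\rm div}(h_j)\bigr)$ is lc.
\end{lemma}

\begin{proof}
We rescale coordinates by ${\rm diag}(s,s^2,\ldots,s^m)$ and let $s\to0$. Then ${\rm div}(h_j)$ degenerates to $2\,{\rm div}(z_{[j]})$. The limit pair is the product of $(T,\Delta)$ and $(\Fl(m),\partial)$, so it is lc. If the given pair had a point that is not lc, then the translates of that point would have a limit, since $\Fl(m)$ is complete. This contradicts the lower semicontinuity of log canonical thresholds \cite[Corollary 9.5.39]{Laz}.
\end{proof}

Let $D_i\subset\Fl$ be the divisor defined by the Gram determinant of $V_i$. That determinant is the sum of the squared Pl\"ucker coordinates of $V_i$. Thus $D_i\sim2\omega_i$, and $D_i$ is also defined by the Gram determinant of $V_i^\perp$. For $k\le n/2$ we set
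$$ \Gamma_k\,=\,\tfrac12D_k+\tfrac12(D_1+\cdots+D_{n-1})\,\sim\,\rho+\omega_k. $$
Let $\wGr\to\Gr(k,n)$ be the successive blow-up of the strict transforms of the loci $\dim(V\cap V^\perp)\ge c$, for $c=k,k-1,\ldots,1$. Let $E_c$ be the divisor obtained from the $c$-th locus, and set $E=E_1+\cdots+E_k$. We form the flag bundle $\wFl=\Fl\times_{\Gr(k,n)}\wGr$, with its birational map $\pi:\wFl\to\Fl$.

\begin{proposition}\label{prop:quadrics}
The variety $\wGr$ is smooth and $E$ has simple normal crossings. The map $V\mapsto[P_V:1]$ extends to a morphism on $\wGr$, and the hyperplane $t=0$ pulls back to $E$. Define $\widetilde\Gamma$ by $K_{\wFl}+\widetilde\Gamma=\pi^*(K_\Fl+\Gamma_k)$. Then $\widetilde\Gamma$ is effective, it contains each $E_c$ with coefficient $1$, and $(\wFl,\widetilde\Gamma)$ is lc. In particular, $(\Fl,\Gamma_k)$ is lc.
\end{proposition}

\begin{proof}
Choose coordinates $(x,w,\xi)\in\CC^k\oplus\CC^{n-2k}\oplus\CC^k$ in which the quadratic form is $x\cdot\xi+w\cdot w$. For a symmetric $k\times k$ matrix $G$, consider
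$$ V\,=\,\{(x,0,Gx)\}\qquad{\rm and}\qquad V^\perp\,=\,\{(x,w,-Gx)\}. $$
Their Gram matrices are $G$ and ${\rm Id}_{n-2k}\oplus(-G)$. By Witt's theorem, the ${\rm O}(n)$-orbits in $\Gr(k,n)$ are classified by the rank of the Gram matrix. Our family meets all of them transversally, so it suffices to work on this slice.

There our blow-up is the construction of complete quadrics \cite{Vai}. It is covered by the ${\rm GL}(k)$-translates of the chart
$$ G\,=\,u^T\,{\rm diag}(d_1,\ldots,d_k)\,u,\qquad d_j\,=\,y_ky_{k-1}\cdots y_{k-j+1}. $$
The coordinates are $y_1,\ldots,y_k$ and the entries of the unipotent upper triangular matrix $u$, and $E_c=\{y_c=0\}$. The Jacobian of this chart vanishes to order $\binom{c+1}{2}-1$ along $E_c$. Let $A$ be the basis matrix of $V$, in the standard coordinates of $\CC^n$, that is given by the columns of $u^{-1}$. Its Gram matrix is ${\rm diag}(d_j)$, so
\begin{equation}\label{eq:extend}
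[P_V:1]\,=\,\bigl[\,A\,{\rm diag}(d_k/d_1,\ldots,d_k/d_k)\,A^T\,:\,y_1\cdots y_k\,\bigr].
\end{equation}
The matrix on the right is regular and nowhere zero. This proves the first two sentences.

A point of $\wFl$ over the chart is a flag $V_1\subset\cdots\subset V_{k-1}$ in $V$ together with a flag $V_{n-1}^\perp\subset\cdots\subset V_{k+1}^\perp$ in $V^\perp$. The forms on $V$ and $V^\perp$ are diagonal, with entries $(d_1,\ldots,d_k)$ and $(1,\ldots,1,-d_1,\ldots,-d_k)$. In both lists each entry divides the next. Hence the Gram determinant of a $j$-dimensional subspace is the product of the first $j$ entries times a polynomial $h_j$ as in Lemma~\ref{lem:squares}. Counting the factors $y_c$ in that product, we obtain
$$ \pi^*D_i\,=\,D_i'\,+\,\sum_{c=1}^k\max(0,\,c-|i-k|)\,E_c. $$
Here $D_k'=0$, and the other $D_i'$ are given in the chart by the polynomials $h_j$. Since $\sum_i\max(0,c-|i-k|)=c^2$, the coefficient of $E_c$ in $\widetilde\Gamma$ equals
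$$ \frac c2+\frac{c^2}{2}-\binom{c+1}{2}+1\,=\,1. $$
Thus $\widetilde\Gamma=E+\frac12\sum_iD_i'$. Two applications of Lemma~\ref{lem:squares} show that this is lc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We may assume $X\ne\Fl$. We begin with (a). The variety $Z_r$ is the zero locus of the bilinear form on $V_r\times V_{n-r}$. This is a transversal section of a bundle which is an extension of $\Sym^2V_r^*$ by $V_r^*\otimes(V_{n-r}/V_r)^*$. Since $\omega_{n-r}=\omega_r$ on $Z_r$, adjunction gives
$$ K_{Z_r}\,\sim\,-2\rho+(n-r+1)\,\omega_r. $$
For $1\le i<r$, let $C_i$ be the divisor on $Z_r$ where $V_i\oplus V_{n-r+i}^\perp\to V_r$ fails to be invertible. Its class is $\omega_i+\omega_{n-r+i}-\omega_r$. For $r<i<n-r$, let $C_i'$ be the divisor of the Gram determinant of $V_i/V_r$. Its class is $2\omega_i-2\omega_r$. Adding up, both for $n>2r$ and for $n=2r$, we get
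$$ \Gamma\,:=\,\sum_{1\le i<r}C_i\,+\,\frac12\sum_{r<i<n-r}C_i'\,\,\sim\,\,\rho-(n-r)\,\omega_r. $$

The pair $(Z_r,\Gamma)$ is lc. By invariance, it is enough to check this on the fiber $\Fl(U)\times\Fl(U)\times\Fl(U^\perp/U)$ over one $U\in\OG(r,n)$. On the first two factors, $\sum C_i$ is ${\rm GL}(U)$-invariant, and it becomes the sum of the Schubert divisors when one flag is fixed. On the third factor, Lemma~\ref{lem:squares} applies.

By Lemma~\ref{lem:general}, the divisor $\Delta=\partial+(1-\epsilon)\Gamma$ makes $Z_r$ an lc pair, and $X\cap Z_r$ is a reduced union of lc centers. For small rational $\epsilon>0$, the class
$$ L-K_{Z_r}-\Delta\,\sim\,\bigl(L-(1+\epsilon(n-r))\,\omega_r\bigr)+\epsilon\rho $$
is ample, because $m_r\ge2$. Theorem~\ref{thm:AF} now gives (a).

For (b), we use two lc pairs on $\Fl$. The first is $(\Fl,\partial+\Gamma_r)$, which is lc by Proposition~\ref{prop:quadrics} and Lemma~\ref{lem:general}. The exceptional divisor $E_r$ of the blow-up of $W_r$ has discrepancy $-1$ for this pair. For the second, fix a multiple of $\omega_r$ in which $\cI_{W_r}$ is globally generated. Let $\Gamma'\sim N\omega_r$ be the sum of ${\rm codim}(W_r)$ general divisors of that class containing $W_r$. On the blow-up of $W_r$, the crepant pullback of $\partial+\Gamma'$ consists of $\partial+E_r$ and general members of a base point free system. By Lemma~\ref{lem:general} and Bertini's theorem, $(\Fl,\partial+\Gamma')$ is lc, and again $E_r$ has discrepancy $-1$.

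Discrepancies are affine-linear in the boundary. Hence $\Delta=\partial+(1-\epsilon)\Gamma_r+\epsilon\Gamma'$ is lc, and its lc centers include the components of $W_r$ and all proper Schubert varieties. The class
$$ L-K_\Fl-\Delta\,\sim\,\bigl(L-(1-\epsilon+\epsilon N)\,\omega_r\bigr)+\epsilon\rho $$
is ample for small $\epsilon>0$, so Theorem~\ref{thm:AF} gives (b).
\end{proof}

\section{Matrices that Square to Zero}
\label{sec4}

We now translate Theorem~\ref{thm:vanishing} into equations. Under ${\rm GL}(n)$, the ring $\CC[P]$ is the direct sum of irreducible modules $\CC[P]_\mu\simeq\bS_{2\mu}(\CC^n)^*$, where $\bS$ denotes the Schur functor and $\mu$ runs over partitions with at most $n$ parts. The summand $\CC[P]_\mu$ lies in degree $|\mu|$. For any subspace $U$, restriction to $\Sym^2U$ maps $\CC[P]_\mu$ onto the corresponding summand $\bS_{2\mu}U^*$. We say that a polynomial {\em vanishes at $U$} if this restriction is zero.

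Suppose that $\mu$ has exactly $r\ge1$ parts, and let $\cU$ be the tautological bundle on $\Gr(r,n)$. The Borel--Weil theorem identifies $\CC[P]_\mu$ with $H^0(\Gr(r,n),\bS_{2\mu}\,\cU^*)$. For $r\le n/2$, we write this as
$$ \CC[P]_\mu\,=\,H^0(\Fl,L),\qquad{\rm where}\quad L\,=\,\sum_{i=1}^r2(\mu_i-\mu_{i+1})\,\omega_i. $$
A polynomial vanishes at an $r$-plane $U$ if and only if its section vanishes on all flags with $V_r=U$. The coefficient of $\omega_r$ is $2\mu_r\ge2$, which is exactly what Theorem~\ref{thm:vanishing} requires.

Let $\mathfrak n$ be the ideal generated by $\tr(P)$ and the entries of $P^2$.

\begin{lemma}\label{lem:single}
Let $f\in\CC[P]_\mu$. Fix one rank condition, let $\mathfrak m$ be its ideal of minors, and let $X\subseteq\Gr(r,n)$ be the locus that it defines via \eqref{eq:ranks}.
\begin{enumerate}
\item[{\rm (i)}] If $f$ vanishes at all isotropic $r$-planes, then $f\in\mathfrak n$. This includes the case $2r>n$.
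\item[{\rm (ii)}] If $f$ vanishes at all $U\in X$, then $f\in\mathfrak m$.
\item[{\rm (iii)}] If $f$ vanishes at all isotropic $U\in X$, then $f\in\mathfrak n+\mathfrak m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials of degree $d$ form a quotient of $((\CC^n)^*)^{\otimes2d}$. The part of $\mathfrak n$ in this degree is spanned by the images of tensors in which the bilinear form occupies two positions. Weyl's construction \cite[\S19.5]{FH} states that, modulo such tensors, $\bS_\nu(\CC^n)^*$ becomes an irreducible ${\rm O}(n)$-module if the first two columns of $\nu$ have total length at most $n$, and zero otherwise. This gives (i) for $2r>n$. For $2r\le n$, the elements of $\CC[P]_\mu$ vanishing on $\OG(r,n)$ form a proper ${\rm O}(n)$-submodule that contains $\CC[P]_\mu\cap\mathfrak n$. By irreducibility, the two are equal.

Reversing the coordinates is an orthogonal transformation. In (ii) and (iii) we may thus assume that the condition bounds the rank of the first $a$ rows by $p$. We also assume $p<a$, as otherwise the condition is vacuous.

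Let $M\subseteq\CC[P]_\mu$ be the space of polynomials vanishing on $X$. It is a module for the group ${\rm GL}(a)$ acting on the first $a$ coordinates. Suppose that $M$ has a constituent whose partition has at most $p$ parts. An extremal weight vector $g$ of that constituent involves none of the indices $p+1,\ldots,a$. Then $g$ does not vanish at the subspace $x_{p+1}=\cdots=x_a=0$. By Borel--Weil, it does not vanish at some $r$-plane in that subspace. Such an $r$-plane lies in $X$, a contradiction.

So all constituents of $M$ have more than $p$ parts. By Schur--Weyl duality, $M$ lies in the span of the polynomials obtained from monomials by antisymmetrizing $p+1$ of their indices from $[a]$. If two of these indices belong to the same variable, the result is zero. Otherwise it is a monomial times a minor of size $p+1$ in the first $a$ rows. This proves (ii).

For (iii), we may assume $2r\le n$. Let $X'$ be the preimage of $X$ in $\Fl$. The scheme $X'\cap W_r$ is reduced by Lemma~\ref{lem:general}. For closed subschemes $Y$ and $Y'$ we have the exact sequence
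\begin{equation}\label{eq:MV}
0\,\to\,\cI_{Y\cup Y'}\otimes L\,\to\,(\cI_Y\oplus\cI_{Y'})\otimes L\,\to\,\cI_{Y\cap Y'}\otimes L\,\to\,0.
\end{equation}
By Theorem~\ref{thm:vanishing}(b), the section $f$ is therefore the sum of one vanishing on $W_r$ and one vanishing on $X'$. Now apply (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Write the ideal as $\mathfrak a=\mathfrak n+\mathfrak m_1+\cdots+\mathfrak m_s$. Its zero set is the union of the spaces $\Sym^2U$, where $U$ is isotropic and satisfies all $s$ conditions. Let $f$ vanish on this set. Restriction to $\Sym^2U$ respects the decomposition by partitions, so we may assume $f\in\CC[P]_\mu$. The constant term is zero, and so $\mu$ has $r\ge1$ parts. By Lemma~\ref{lem:single}(i), we may also assume $2r\le n$ and $s\ge1$.

On $Z_r$ we have $U=V_r$ and $U^\perp=V_{n-r}$. By \eqref{eq:ranks}, the $j$-th condition defines a subset $Y_j\subseteq Z_r$ that is empty or the intersection of $Z_r$ with a Schubert variety of $\Fl$. All intersections of the $Y_j$ are reduced, by Lemma~\ref{lem:general}. The section $f|_{Z_r}$ vanishes on $Y_1\cap\cdots\cap Y_s$. We apply \eqref{eq:MV} to $Y=Y_1$ and $Y'=Y_2\cap\cdots\cap Y_s$. Theorem~\ref{thm:vanishing}(a) and induction on $s$ give
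$$ f|_{Z_r}\,=\,\sigma_1+\cdots+\sigma_s,\qquad\hbox{where $\sigma_j$ vanishes on $Y_j$.} $$
Both $H^0(Z_r,L)$ and $H^0(W_r,L)$ equal $H^0(\OG(r,n),\bS_{2\mu}\,\cU^*)$. By Theorem~\ref{thm:vanishing}(b) with $X=\emptyset$, each $\sigma_j$ lifts to some $f_j\in\CC[P]_\mu$. Lemma~\ref{lem:single} shows that $f_j\in\mathfrak n+\mathfrak m_j$ and $f-\sum_jf_j\in\mathfrak n$. Hence $f\in\mathfrak a$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ideal}. The Hilbert function is governed by the varieties
$$ \Omega_r\,=\,\{U\in\OG(r,n)\,:\,U\subseteq V\subseteq U^\perp\ \hbox{ for some }V\in\cS_I\}. $$
These are relatives of Coskun's restriction varieties \cite{Cos}. We write $\ell(\mu)$ for the number of parts of $\mu$. Note that $\Omega_0$ is a point.

\begin{corollary}\label{cor:hilbert}
The Hilbert function of $\cS_I^2$ is given by
$$ \dim(R_I)_d\,=\,\sum_{|\mu|\le d}\dim H^0\bigl(\Omega_{\ell(\mu)},\,\bS_{2\mu}\,\cU^*\bigr). $$
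These bundles have no higher cohomology, so each summand is an Euler characteristic.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ideal} and Lemma~\ref{lem:infinity}, the ring $R_I/\langle t\rangle$ is $\CC[P]$ modulo the polynomials that vanish at all points of all $\Omega_r$. The proof above shows that, for an element of $\CC[P]_\mu$, it suffices to take $r=\ell(\mu)$. So this ring is the direct sum of the restrictions of $\CC[P]_\mu$ to $\Omega_{\ell(\mu)}$. Let $Y$ be the preimage of $\Omega_r$ in $Z_r$. By Theorem~\ref{thm:vanishing}, the map $\CC[P]_\mu\to H^0(Y,L)$ is onto, and $L|_Y$ has no higher cohomology. We push forward to $\Omega_r$ and sum over degrees up to $d$.
\end{proof}

\section{Singularities and Degrees}
\label{sec5}

The substitution $P\mapsto t\,{\rm Id}_n-P$, followed by reversing the coordinates, identifies $\cS_I^2$ with the Schubert variety in $\Gr(n-k,n)$ whose partition is the transpose of $\lambda$. We use this to assume $k\le n/2$ in both proofs below.

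\begin{theorem}\label{thm:CM}
The affine cone over $\cS_I^2$ has rational singularities. In particular, $R_I$ is Cohen--Macaulay. Its Hilbert function equals its Hilbert polynomial in all degrees $d\ge0$.
\end{theorem}

We construct a log Fano variety that maps onto $\cS_I^2$. The perturbation of the boundary follows Anderson and Stapledon \cite{AS}.

\begin{proof}
The preimage of $\cS_I$ in $\Fl$ is a Schubert variety. Let $\Sigma$ be a Bott--Samelson resolution of it, and set $\wS=\Sigma\times_\Fl\wFl$. By Lemma~\ref{lem:general}, this is smooth, and the complement of $E$ is dense in it. So $\wS$ is irreducible and birational to $\Sigma$. By the same lemma and Proposition~\ref{prop:quadrics}, the pair $(\wS,\partial\Sigma+\widetilde\Gamma)$ is lc. Adjunction gives $K_{\wS}=K_\Sigma+K_{\wFl}-K_\Fl$. From \eqref{eq:BS} we obtain
\begin{equation}\label{eq:logcan}
K_{\wS}+\partial\Sigma+\widetilde\Gamma\,\sim\,-\rho+\Gamma_k\,\sim\,\omega_k.
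\end{equation}

We use three more divisors. Let $H$ be the effective divisor of class $\omega_k$ that is supported on $\partial\Sigma$. Its coefficients are the pairings of $\omega_k$ with certain positive coroots \cite[\S4.2]{Dem}. In type $A$ these are $0$ or $1$, so $H\le\partial\Sigma$. Let $N_1$ be an effective ample divisor on $\Sigma$ whose support is all of $\partial\Sigma$; see \cite[Lemma A.1]{And}. Let $N_2$ be an effective ample divisor on $\wFl$ with the same support as $\widetilde\Gamma$. To obtain it, subtract a suitable exceptional divisor from a large multiple of $\pi^*\sum D_i$.

Choose an integer $m$ larger than all coefficients of $N_1$, and rational numbers $0<\delta\ll\epsilon\ll1$. On $\wS$ we define
$$ \Delta\,=\,(\partial\Sigma-H)+\delta(mH-N_1)+(\widetilde\Gamma-\epsilon N_2). $$
Then $0\le\Delta\le(1-\eta)(\partial\Sigma+\widetilde\Gamma)$ for some $\eta>0$. As $\wS$ is smooth, the pair $(\wS,\Delta)$ is Kawamata log terminal. By \eqref{eq:logcan},
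$$ -(K_{\wS}+\Delta)\,\sim\,\delta N_1+(\epsilon N_2-\delta m\,\omega_k). $$
This is the restriction of an ample class on $\Sigma\times\wFl$. The divisor $E$ is nef by Proposition~\ref{prop:quadrics}. Kawamata--Viehweg vanishing therefore gives
\begin{equation}\label{eq:KV}
H^i(\wS,\cO(dE))\,=\,0\qquad\hbox{for all $i>0$ and $d\ge0$.}
\end{equation}

The morphism $\wS\to\cS_I^2$ is birationally a flag bundle, so its general fiber is connected. Since $R_I$ is normal, we have $H^0(\wS,\cO(dE))=(R_I)_d$ for $d\ge0$. With \eqref{eq:KV}, this proves the last assertion. Let $T$ be the total space of $\cO(-E)$ on $\wS$, and let $\phi:T\to{\rm Spec}(R_I)$ be the natural map. We have shown that $\cO_{{\rm Spec}(R_I)}\to R\phi_*\cO_T$ is an isomorphism. By Kov\'acs \cite[Theorem 1]{Kov}, the target of a morphism from a smooth variety has rational singularities whenever this map has a left inverse. Rational singularities are Cohen--Macaulay.
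\end{proof}

The degree involves two families of nonnegative integers, indexed by strict partitions $\nu=(\nu_1>\cdots>\nu_c>0)$. The {\em Stembridge coefficients} $g_{\nu\lambda}$ count shifted tableaux \cite{Ste}. They expand Schur $Q$-functions in Schur functions, and they are unchanged when $\lambda$ is transposed. The {\em Lascoux coefficients} $\psi_\nu$ also appear in the algebraic degree of semidefinite programming \cite{GR}. The defining identities are
$$ Q_\nu\,=\,2^{\ell(\nu)}\sum_\lambda g_{\nu\lambda}\,s_\lambda\qquad{\rm and}\qquad\prod_{1\le i\le j\le c}\frac{1}{1-x_i-x_j}\,=\sum_{\ell(\nu)=c}\psi_\nu\,s_{\nu-(c,\ldots,2,1)}(x_1,\ldots,x_c). $$
By \cite[Appendix]{LLT}, the number $\psi_\nu$ is the sum of the maximal minors in rows $\nu_c-1,\ldots,\nu_1-1$ of Pascal's triangle. In particular,
\begin{equation}\label{eq:psi}
\psi_{(u)}\,=\,2^{u-1}\qquad{\rm and}\qquad\psi_{(u,v)}\,=\,\sum_{s=v}^{u-1}\binom{u+v-2}{s}.
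\end{equation}

\begin{theorem}\label{thm:degree}
If $\cS_I$ has partition $\lambda$ and dimension $d\ge1$, then
$$ \deg(\cS_I^2)\,=\,\sum_\nu2^{\ell(\nu)}\,\psi_\nu\,g_{\nu\lambda}, $$
where the sum is over all strict partitions $\nu$ of $d$.
\end{theorem}

The pushforward in the proof is of the kind used by Pragacz \cite{Pra} for symmetric degeneracy loci.

\begin{proof}
By Lemma~\ref{lem:general}, the preimage $\widetilde\cS$ of $\cS_I$ in $\wGr$ is a variety birational to $\cS_I$, and each $E_c\cap\widetilde\cS$ is a reduced divisor on it. Let $h$ be the hyperplane class in projection coordinates. Proposition~\ref{prop:quadrics} gives $h=\sum_cE_c$, and hence
$$ \deg(\cS_I^2)\,=\,\sum_{c=1}^k\int_{E_c\cap\widetilde\cS}h^{d-1}. $$

Let $T_c=\{(U,V):U\subseteq V\subseteq U^\perp,\ \dim U=c,\ \dim V=k\}$. A point of $E_c$ that lies on no other $E_{c'}$ is a subspace $V$ whose radical $U=V\cap V^\perp$ has dimension $c$, together with a nondegenerate quadratic form on $U$ up to scale. By \eqref{eq:extend}, it maps to the inverse of this form, in $\PP(\Sym^2U)$. Thus $E_c$ and the bundle $\PP(\Sym^2U)$ over $T_c$ share an invariant dense open subset, on which their maps to projective space agree. By Lemma~\ref{lem:general}, this subset remains dense in both after restricting to $\cS_I$, and the restrictions are reduced. So we may integrate over that projective bundle.

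Let $x_1,\ldots,x_k$ be the Chern roots of $V^*$, the first $c$ being those of $U^*$. Integration over the fibers turns $h^{d-1}$ into the Segre class
$$ \sum_{\ell(\nu)=c,\ |\nu|=d}\psi_\nu\,s_{\nu-(c,\ldots,1)}(x_1,\ldots,x_c). $$
In the bundle of $c$-planes $U\subseteq V$, the variety $T_c$ is cut out by the bilinear form on $U\times V$. Its class is $\prod_{i\le c,\ i\le j\le k}(x_i+x_j)$. We multiply this by $s_{\nu-(c,\ldots,1)}$, written as a ratio of alternants, and push forward to $\Gr(k,n)$ by symmetrizing. The result is
$$ 2^c\sum_{w\in S_k/S_{k-c}}w\Bigl(x_1^{\nu_1}\cdots x_c^{\nu_c}\prod_{i\le c,\ i<j\le k}\frac{x_i+x_j}{x_i-x_j}\Bigr)\,=\,Q_\nu(x_1,\ldots,x_k); $$
see \cite[III.2 and III.8]{Mac}. Finally, for a partition $\kappa$ of $d$, the integral of $s_\kappa(x_1,\ldots,x_k)$ over $\cS_I$ is $1$ if $\kappa=\lambda$, and it is $0$ otherwise.
\end{proof}

\begin{example}[A sixfold of planes in $\PP^5$]
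For $\lambda=(3,2,1)$, three strict partitions contribute:
$$ \begin{array}{|c|ccc|}\hline
\nu&(3,2,1)&(4,2)&(5,1)\\ \hline
2^{\ell(\nu)}&8&4&4\\
\psi_\nu&1&10&15\\
g_{\nu\lambda}&1&2&1\\ \hline
\end{array} $$
Hence the variety in Example~\ref{ex:running} has degree $8+80+60=148$. For the full Grassmannian $\Gr(3,6)$, only $\nu=(5,3,1)$ contributes, and the degree is $8\cdot23=184$.
\end{example}

\section{Varieties of Lines}
\label{sec6}

We now set $k=2$ and $I=\{i<j\}$, and we substitute $t=\tr(P)/2$. The variety $\cS_{ij}$ consists of the $2$-planes in $F_{i-1}$ that meet $F_{j-1}$ nontrivially.

\begin{corollary}\label{cor:lines}
The prime ideal of $\cS_{ij}^2$ is generated by the entries of $2P^2-\tr(P)P$, the $3\times3$ minors of $P$, the $2\times2$ minors of the first $j-1$ rows of $P$, and the following linear forms: the entries in the first $i-1$ rows of $P$ and, if $j=n$, those in the last row of $2P-\tr(P)\,{\rm Id}_n$.
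\end{corollary}

For $i=1$ and $j<n$, this is \cite[Conjecture 6.1]{FRS} exactly. In the other cases, the linear forms must be added to the list given there, in agreement with \cite[Examples 6.2 and 6.3]{FRS}.

\begin{proof}
Let $P$ be a zero of these polynomials with $\tr(P)=0$. Its column space $U$ is isotropic, lies in $F_{i-1}$, and has dimension at most $2$. By Corollary~\ref{cor:drop} and Lemma~\ref{lem:infinity}, it suffices to find $V\in\cS_{ij}$ with $U\subseteq V\subseteq U^\perp$. This is trivial for $U=0$. If $\dim U=2$, then the $2\times2$ minors force $U\cap F_{j-1}\ne0$, and we take $V=U$.

Let $\dim U=1$. There is a nonzero vector $v\in U^\perp\cap F_{j-1}$. This follows from a dimension count if $j<n$, and from the linear forms if $j=n$. If $U\not\subseteq F_{j-1}$, we take $V=U+\CC v$. If $U\subseteq F_{j-1}$, then $j<n$, because $e_n$ is not isotropic. Then $U^\perp\cap F_{i-1}$ has dimension at least $2$, and any $2$-plane in it that contains $U$ will do.
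\end{proof}

\begin{corollary}
For $j<n$ we have
$$ \deg(\cS_{ij}^2)\,=\,4\sum_{s=n-j}^{n-i-1}\binom{2n-i-j-2}{s}. $$
Hence $\deg(\cS_{i,n-1}^2)=4(2^{n-i-1}-1)$, and $\deg(\cS_{ij}^2)=\deg(\cS_{i+1,j}^2)+\deg(\cS_{i,j+1}^2)$ for $j\le n-2$, where $\deg(\cS_{jj}^2)=0$. These are the initial values and the recursion of \cite[Conjecture 6.4]{FRS}.
\end{corollary}

\begin{proof}
Write $\lambda=(l,m)=(n-i-1,n-j)$. In two variables, $2^{-\ell(\nu)}Q_\nu=s_{(u,v)}+s_{(u-1,v+1)}$ for $\nu=(u,v)$ with $u>v\ge0$. The second term is absent if $u=v+1$. So only $\nu=(l,m)$ and $\nu=(l+1,m-1)$ can contribute to Theorem~\ref{thm:degree}. By \eqref{eq:psi}, the degree is
$$ 4\sum_{s=m}^{l-1}\binom{l+m-2}{s}\,+\,4\sum_{s=m-1}^{l}\binom{l+m-2}{s}\,\,=\,\,4\sum_{s=m}^{l}\binom{l+m-1}{s}. $$
This includes the cases $l=m$ and $m=1$. For $m\ge2$, the two terms on the left are the values of the right hand side at $(l-1,m)$ and $(l,m-1)$. This is the recursion.
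\end{proof}

\begin{example}[$n=4$]
For the Schubert threefold $\cS_{13}$, the variety $\Omega_1$ is the isotropic quadric in $\PP^3$, and $\Omega_2$ consists of four points. In Corollary~\ref{cor:hilbert}, the partitions $\emptyset,(1),(2),(1,1)$ contribute $1,9,25,4$. Hence the ideal of $\cS_{13}^2\subset\PP^9$ contains $55-39=16$ independent quadrics. This matches the computation in \cite[Example 6.2]{FRS}.
\end{example}

\end{document}
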